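\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}

\newcommand{\ms}[1]{\mathscr #1}
\newcommand{\D}{\mathbf D}
\newcommand{\G}{\mathbf G}
\newcommand{\PP}{\mathbf P}
\newcommand{\shom}{\ms H\!om}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\Cl}{Cl}
\renewcommand{\H}{\operatorname{H}}
\renewcommand{\phi}{\varphi}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{construction}[lem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}

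\title{Universality of moduli of complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that every $\G_m$-gerbe over a separated algebraic space of finite type over a field or over $\mathbf Z$ is an open substack of Lieblich's stack of complexes on a smooth projective scheme. The scheme may be taken to be a tower of projective bundles. The same holds for every quasi-compact open substack of the stack of complexes on a flat proper algebraic space, or in a smooth proper dg category. The proof approximates a proper category by categories with full exceptional collections, with an arbitrarily highly connected error.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Lieblich \cite{lieblich} attached to a flat proper morphism $X\to S$ an algebraic stack $\ms D(X/S)$, whose objects are the relatively perfect complexes which have no negative self-extensions after any base change. It is the ambient space for moduli of stable complexes, including those recently constructed on arbitrary projective families \cite{families}, and he described it as the mother of all moduli spaces of sheaves. In this paper we ask which geometric objects it contains. It turns out that the qualification ``of sheaves'' can largely be dropped, even if one allows only very special $X$.

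\begin{theorem}
Let $S$ be a Noetherian affine scheme, and let $\ms U$ be one of the following:
\begin{enumerate}
\item[(a)] a $\G_m$-gerbe over a separated algebraic space of finite type over $S$, where $S$ is regular;
\item[(b)] a quasi-compact open substack of $\ms D(Y/S)$, where $Y$ is a flat proper algebraic space over $S$;
\item[(c)] a quasi-compact open substack of the stack of universally gluable objects in a smooth proper dg category over $S$.
\end{enumerate}
Then there are a tower of projective bundles $X\to S$ and an open immersion $\ms U\to\ms D(X/S)$ which respects scalar automorphisms.
\end{theorem}

Thus every separated algebraic space of finite type over a field is a fine moduli space of simple complexes on a smooth projective rational variety. It may be non-reduced, it need not be a scheme, and it need not have any non-trivial line bundles. Lieblich observed that the obstruction to a universal object on Inaba's space of simple complexes \cite{inaba} is the class of a $\G_m$-gerbe. By (a), every class occurs, including those of infinite order. It follows that $\ms D(X/S)$ is not in general covered by open quotient stacks (\ref{C:not quotient}). Parts (b) and (c) say that neither Lieblich's passage to arbitrary proper morphisms nor the noncommutative theory of To\"en and Vaqui\'e \cite{toen-vaquie} produces any quasi-compact moduli stack of gluable objects which is not already present on a tower of projective bundles.

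Earlier universality theorems are either local or projective. Vakil \cite{vakil} showed that many moduli spaces exhibit every singularity of finite type over $\mathbf Z$, up to smooth morphisms. Bragg and Lieblich \cite{bragg-lieblich} realized all Deligne--Mumford gerbes over finitely generated fields as residual gerbes of the stack of curves. Globally, every projective scheme is a moduli space of representations of a finite dimensional algebra, and even a quiver Grassmannian; see \cite{hille, reineke}. Bounded families of sheaves on a projective scheme are described by such representations in \cite{ack, bchr}. These global results start from an ample line bundle. The resulting families consist of vector bundles with maps between them, so the method cannot reach a gerbe of infinite order.

Fully faithful Fourier--Mukai functors are another source of open immersions between stacks of complexes \cite[\S 2]{cheng-olander}. They do not suffice either: the residue field of a singular point has self-extensions in infinitely many degrees, while a bounded coherent complex on a smooth variety does not. We use functors which are fully faithful only in a range of degrees, which can be made as large as one likes.

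The theorem has two limitations. The scheme $X$ depends on $\ms U$, and we do not determine which non-separated algebraic spaces can occur in (a).

\subsection{The structure of the proof}

Let $\Phi$ be a functor from a category $\ms C$ to a category with a full exceptional collection, with left adjoint $F$. The cone of $F\Phi\to\id$ measures the failure of $\Phi$ to be fully faithful; we call it the defect. There are three steps: 1) showing that the identity functor of the relevant categories can be approximated by compact functors, 2) deducing that the defect can be made arbitrarily highly connected, and 3) turning such a functor into an open immersion.

We treat 1) in section \ref{S:moduli}, following Lipman and Neeman \cite{lipman-neeman}. Step 2), in section \ref{S:approximation}, is the main point. We factor an approximation of the identity through an exceptional collection, and then repeatedly form a lax mapping torus of the resulting approximate idempotent. This brings the defect close to $\id[2]$, and a second construction raises it to a high power. The use of a mapping torus comes from Mather's trick in topology \cite{mather} and from Efimov's treatment of Wall's finiteness obstruction for dg categories \cite{efimov}. Efimov's theorem concerns homotopically finitely presented categories, which are smooth, so it does not apply to perfect complexes on a singular space. Step 3), in section \ref{S:universality}, combines deformation theory with Orlov's geometric realization of exceptional collections \cite{orlov}.

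\section{The moduli problem}\label{S:moduli}

Throughout, $S=\spec R$ is Noetherian and $Z$ is a separated algebraic space of finite type over $S$. We write $\D(Z)$ for the stable $\infty$-category of complexes with quasi-coherent cohomology. Operations on complexes are derived, gradings are cohomological, and $\Hom$ denotes the complex of morphisms. The case $Z=S$ suffices for parts (b) and (c) of the theorem; for (a) we will also work over the given algebraic space.

\subsection{Definitions}

A \emph{$Z$-linear category\/} is a presentable stable $\infty$-category which is a module over $\D(Z)$ and has a compact generator. A \emph{functor\/} is understood to be $Z$-linear and to preserve colimits. Since $\D(Z)$ is rigid, left adjoints and colimit-preserving right adjoints of functors are again $Z$-linear \cite[Ch.~1, \S 9]{gr}. In particular, a compact object $E$ of $\ms A$ defines a functor $\shom(E,-):\ms A\to\D(Z)$.

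For compact $E\in\ms A$ and $E'\in\ms C$, we say that the functor $\shom(E,-)\otimes E'$ has \emph{rank one\/}. For any $f\in\Fun_Z(\ms A,\ms C)$, Yoneda's lemma gives
\begin{equation}\label{E:yoneda}
\Hom(\shom(E,-)\otimes E',f)=\Hom(E',fE).
\end{equation}
Hence functors of rank one are compact, and if $E$ and $E'$ are compact generators then so is $\shom(E,-)\otimes E'$.

\begin{defn}
A $Z$-linear category is \emph{proper\/} if $\shom(E,E')$ is perfect for all compact $E,E'$, and \emph{smooth\/} if its identity functor is compact. It is \emph{directed\/} if it is proper and is generated over $\D(Z)$ by compact objects $E_1,\ldots,E_n$ with $\shom(E_i,E_i)=\ms O_Z$ and $\shom(E_j,E_i)=0$ for $j>i$.
\end{defn}

\begin{lem}\label{L:directed}
The identity functor of a directed category is a finite iterated extension of functors of rank one. In particular, a directed category is smooth, and an object $M$ is compact if $\shom(E,M)$ is perfect for all compact $E$.
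\end{lem}
\begin{proof}
Let $L_i=\cone(\shom(E_i,-)\otimes E_i\to\id)$. The values of $L_1\cdots L_n$ are right orthogonal to every $E_i$, so $L_1\cdots L_n=0$. Expanding this product expresses $\id$ as an iterated extension of shifts of non-empty products of functors of rank one. By properness, these have rank one.
\end{proof}

\begin{construction}\label{Con:gluing}
We recall the gluing of categories \cite{kuznetsov-lunts, orlov}. Let $g:\ms A_1\to\ms A_2$ preserve compact objects. The \emph{gluing along $g$\/} is the category $\ms A$ of triples $M=(M_1,M_2,\phi:gM_1\to M_2)$, so that
\begin{equation}\label{E:gluing}
\Hom(M,N)=\Hom(M_1,N_1)\times_{\Hom(gM_1,N_2)}\Hom(M_2,N_2).
\end{equation}
The two projections have fully faithful left adjoints $i_1M_1=(M_1,gM_1,\id)$ and $i_2M_2=(0,M_2,0)$. Their images generate $\ms A$ and satisfy
$$\shom(i_1M_1,i_2M_2)=0,\qquad \shom(i_2M_2,i_1M_1)=\shom(M_2,gM_1).$$
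Conversely, a category generated by two such embeddings which preserve compact objects is equivalent to $\ms A$. The projections preserve compact objects, and every $M$ lies in a triangle $i_1M_1\to M\to i_2\cone(\phi)$. A gluing of directed categories is directed.
\end{construction}

Now let $\ms C$ be $S$-linear with compact generator $G$. For a connective derived $R$-algebra $A$, let $\ms C_A$ be the category of $A$-modules in $\ms C$. Following \cite{toen-vaquie}, let $\ms M_{\ms C}(A)$ be the space of $M\in\ms C_A$ for which $\Hom(G,M)$ is a perfect $A$-module. This does not depend on $G$, since it is the space of $R$-linear exact functors from the opposite of the category of compact objects to $\Perf(A)$. A functor $\ms C\to\ms C'$ with a left adjoint induces a map $\ms M_{\ms C}\to\ms M_{\ms C'}$.

\begin{defn}\label{D:moduli}
A \emph{moduli stack in $\ms C$\/} is an algebraic stack $\ms U$ of finite type over $S$ with maps $\ms U(A)\to\ms M_{\ms C}(A)$, natural in the ordinary $R$-algebra $A$, such that
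\begin{enumerate}
\item each of these maps is fully faithful;
\item if $A\to A_0$ is a square-zero extension, $M\in\ms M_{\ms C}(A)$, and $M\otimes_AA_0$ lies in $\ms U(A_0)$, then $M$ lies in $\ms U(A)$.
\end{enumerate}
\end{defn}

The higher homotopy groups of the space of automorphisms of $M$ are its negative self-extensions. Thus (1) implies that the objects of $\ms U$ are universally gluable, that is, they have no negative self-extensions after any base change.

\begin{example}\label{Ex:bc}
The stacks in (b) and (c) are moduli stacks in $\D(Y)$ and in the derived category of the given dg category, respectively. They are algebraic by \cite[4.2.1]{lieblich}, \cite[Tag 0DLB]{stacks} and \cite{toen-vaquie}, and condition (1) holds by gluability. For (2), recall that a deformation of a relatively perfect complex is relatively perfect \cite[3.2.4]{lieblich}. If $M_0=M\otimes_AA_0$ is universally gluable and $V$ is an $A_0$-module, then base change to $A_0\oplus V$ shows that
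$$\ext^{<0}_{A}(M,M\otimes_AV)=\ext^{<0}_{A_0}(M_0,M_0\otimes_{A_0}V)=0.$$
Every $A$-module is an extension of $A_0$-modules, so $M$ is universally gluable. Finally, membership in an open substack is not affected by nilpotents.
\end{example}

\begin{lem}\label{L:gerbe}
Let $Y$ be a separated algebraic space of finite type over $S$, let $\ms Y\to Y$ be a $\G_m$-gerbe, and let $\ms C$ be the derived category of quasi-coherent $\ms Y$-twisted sheaves. Then $\ms C$ is a smooth proper $Y$-linear category, and $\ms Y$ is a moduli stack in $\ms C$, viewed as an $S$-linear category.
\end{lem}
\begin{proof}
The category $\ms C$ has a compact generator $G$, which is a perfect twisted complex (\cite{toen} for schemes, \cite[Example 9.3]{hall-rydh} in general). So $\ms C$ is proper over $Y$. A generator has full support, and tensoring with a perfect complex of full support is conservative. Since $\Hom(G^\vee\otimes G,M)=\Hom(G,G\otimes M)$, the complex $G^\vee\otimes G$ generates $\D(Y)$. Hence $\ms O_Y$ lies in the thick subcategory which it generates. As $\shom(G,-)\otimes G$ is the functor of tensoring with $G^\vee\otimes G$, the identity of $\ms C$ is compact.

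An object $y$ of $\ms Y(A)$ is a point $\bar y\in Y(A)$ together with an invertible twisted sheaf $L$ on $\spec A$. The graph of $\bar y$ is closed in $Y_A$; let $M_y$ be the pushforward of $L$ along it. This is an $A$-flat twisted sheaf whose formation commutes with base change, and $\Hom(G,M_y)=\bar y^*G^\vee\otimes L$ is perfect. It lies in the heart of the standard $t$-structure on $\ms C_A$, where mapping spaces are discrete. Its annihilator recovers the graph, so \ref{D:moduli}(1) holds.

Let $A\to A_0$ be a square-zero extension, and let $M\otimes_AA_0=M_{y_0}$. For an $A_0$-module $V$, the complex $M\otimes_AV=M_{y_0}\otimes_{A_0}V$ is a sheaf. The same then holds for all $A$-modules, so $M$ is an $A$-flat sheaf. By Nakayama's lemma it is \'etale-locally cyclic. It is therefore an invertible twisted sheaf on an $A$-flat closed subspace $\Gamma\subset Y_A$. The map $\Gamma\to\spec A$ is an isomorphism over $A_0$, hence an isomorphism. This proves \ref{D:moduli}(2).
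\end{proof}

\subsection{Finiteness properties}

We will use the localization theorem of Thomason and Neeman (\cite[Theorem 2.1]{neeman}, \cite{thomason}) in the following form. \emph{Let $\ms T\to\ms T'$ be the quotient of a compactly generated category by a subcategory generated by compact objects. If $P'\in\ms T'$ is compact and has class zero in the Grothendieck group of compact objects, then $P'$ is the image of a compact object $P$. Given $M\in\ms T$ and a map from $P'$ to its image, one can choose $P$ so that the map lifts to $P\to M$.} We also need an elementary observation.

\begin{lem}\label{L:odd}
If a strictly full triangulated subcategory contains $f\oplus h$, then it contains $f\oplus f[2j+1]$ for all $j\geq0$.
\end{lem}
\begin{proof}
The cone of $0\oplus\id_h$ is $f\oplus f[1]$. For $j\geq1$, consider the map $(f\oplus f[1])[2j-1]\to f\oplus f[2j-1]$ whose only non-zero component is the identity of $f[2j-1]$. Its cone is $f\oplus f[2j+1]$.
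\end{proof}

Let $\ms C$ be a proper $Z$-linear category with compact generator $G$. Put
$$\ms E=\Fun_Z(\ms C,\ms C),\qquad T=\shom(G,-)\otimes G,$$
and let $\langle T\rangle\subset\ms E$ be the closure of $T$ under colimits and extensions. It is also closed under $[1]$ and under retracts. The functors having some shift in $\langle T\rangle$ form a thick subcategory, which therefore contains all compact functors. By properness $TT$ is compact, so we may fix $b\geq0$ with $TT[b]\in\langle T\rangle$. Set
$$\ms E_n=\langle T\rangle[n+b].$$
This is a decreasing filtration, and $\ms E_n[1]=\ms E_{n+1}$. Since composition preserves colimits in each variable,
\begin{equation}\label{E:mult}
\ms E_m\circ\ms E_n\subset\ms E_{m+n}.
\end{equation}
Other choices of $G$ and $b$ give the same filtration up to inclusions with a bounded shift of indices.

\begin{defn}
A functor $f\in\ms E$ is \emph{approximable\/} if for every $n$ there is a compact functor $P$ with a map $P\to f$ whose cone lies in $\ms E_n$. We say that $\ms C$ is \emph{almost smooth\/} if $\id$ is approximable.
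\end{defn}

This is a form of pseudo-coherence of the diagonal. We deduce it from the following lemma, which for schemes is essentially \cite[\S 4]{lipman-neeman}. We include the argument because we need derived algebraic spaces in order to treat spaces which are not flat over $S$.

\begin{lem}\label{L:LN}
Let $W$ be a separated Noetherian derived algebraic space and $H$ a compact generator of $\D(W)$.
\begin{enumerate}
\item There is an integer $c$ such that $\D^{\leq -c}(W)\subset\langle H\rangle$.
\item If $M$ is bounded above with coherent cohomology, then for every $n$ there is a map from a perfect complex to $M$ with cone in $\D^{\leq-n}(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
By \cite[3.4.2.1]{sag}, there is a finite chain of open subspaces from $\emptyset$ to $W$, in which each term admits an \'etale map from an affine which is an isomorphism over the complement of the preceding term. We use induction on its length. Let $j:W'\to W$ be the last inclusion, $\Xi$ its complement, and $U\to W$ the \'etale map. Complexes supported on $\Xi$ are the same on $W$ and on $U$. Let $x_1,\ldots,x_r$ cut out $\Xi$ in $U$, and let $\kappa_m$ be the Koszul complex on $x_1^m,\ldots,x_r^m$, in degrees $[-r,0]$, viewed as a perfect complex on $W$. Then $\kappa_m$ is an iterated extension of copies of $\kappa_1$, and
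$$\Gamma(U,\Gamma_\Xi M)=\varinjlim\Hom(\kappa_m,M).$$

The subcategory $\langle H\rangle$ is the aisle of a $t$-structure \cite[1.4.4.11]{ha}. Taking orthogonals, (1) amounts to a uniform lower bound for the cohomology sheaves of all $M$ with $\Hom(H,M)\in\D^{\geq0}$. Since $\kappa_1$ is in the thick subcategory generated by $H$, there is a uniform lower bound for $\Hom(\kappa_1,M)$, hence for $\Gamma_\Xi M$, and hence for $\Hom(H,\Gamma_\Xi M)$. The triangle $\Gamma_\Xi M\to M\to j_*j^*M$ then bounds $\Hom(j^*H,j^*M)$. By induction this bounds $j^*M$, and the same triangle bounds $M$.

For (2), choose by induction a perfect $P'$ and a map $P'\to j^*M$ with cone in $\D^{\leq-n-r-1}$. After adding to $P'$ a large odd shift of itself, the localization theorem extends this map to $W$. Replacing $M$ by the cone, we may assume that $j^*M\in\D^{\leq-n-r-1}$. Then $(j_*j^*M)|_U\in\D^{\leq-n-2}$. Suppose that the top cohomology sheaf of $M$ is in degree $t>-n$. It is supported on $\Xi$, and its finitely many generators on $U$ lift to $\Gamma_\Xi M$. They therefore come from maps $\kappa_m[-t]\to M$. Passing to the cone of the sum of these maps lowers $t$ and does not change $j^*M$. After finitely many steps we are done.
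\end{proof}

\begin{prop}\label{P:almost smooth}
Suppose that $Z\to S$ is proper and of finite Tor-dimension. Then a smooth proper $Z$-linear category $\ms C$ is proper and almost smooth as an $S$-linear category.
\end{prop}
\begin{proof}
Pushforward along $Z\to S$ preserves perfect complexes, so $\ms C$ is proper over $S$. In the rest of the proof, $\ms E$ and approximability refer to $S$-linear functors.

We first show that the approximable functors form a thick subcategory. By \eqref{E:yoneda} and properness, $\Hom(T,T)$ is bounded. So for compact $P$ there are no non-zero maps from $P$ to $\ms E_m$ when $m\gg0$. Let $f\to f'$ be a map of approximable functors. Choose $P\to f$ with cone in $\ms E_n$, and then $P'\to f'$ with cone in $\ms E_m$ for $m\gg n$. The map $P\to f'$ lifts to $P'$, and the induced map $\cone(P\to P')\to\cone(f\to f')$ has cone in $\ms E_n$. If $f$ is a summand of an approximable functor, then it lies in some $\ms E_m$, and $f\oplus f[2j+1]$ is approximable by \ref{L:odd}. Taking $j\gg0$ and projecting to $f$ shows that $f$ is approximable.

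Suppose that $\ms C=\D(Z)$. By \cite[Theorem 1.2]{bzfn}, we have $\ms E=\D(W)$, where $W$ is the derived fiber product $Z\times_SZ$. The identity corresponds to the structure sheaf of the diagonal, which is coherent, so it is approximable by \ref{L:LN}.

In general, consider $l=-\otimes G:\D(Z)\to\ms C$ and its right adjoint $l'=\shom(G,-)$. The operation $f\mapsto lfl'$ on $S$-linear functors preserves colimits and functors of rank one. It therefore preserves approximability, so $ll'$ is approximable. As $\ms C$ is smooth over $Z$, the identity lies in the thick subcategory generated by $ll'$.
\end{proof}

\section{Approximation theory of categories}\label{S:approximation}

In this section $\ms C$ is a proper $Z$-linear category. We choose its compact generator in the form $G=G_0\oplus G_0[1]$, and keep the notation $T$, $\ms E$, $\ms E_n$.

\subsection{Statement of the result}

\begin{defn}
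An \emph{approximation\/} of $\ms C$ is a functor $\Phi:\ms C\to\ms A$ to a directed category which has a left adjoint $F$. We write $K=F\Phi$ and $c:K\to\id$ for the counit. The \emph{defect\/} of $\Phi$ is $C=\cone(c)\in\ms E$.
\end{defn}

\begin{thm}\label{T:approximation}
Suppose that $\ms C$ is almost smooth, and let $N$ be an integer.
\begin{enumerate}
\item There is an approximation $\Phi:\ms C\to\ms A$ whose defect lies in $\ms E_N$.
\item If $Z$ is open in a separated algebraic space $\bar Z$ of finite type over $S$, then one may take $\ms A$ to be the restriction of a directed $\bar Z$-linear category.
\end{enumerate}
\end{thm}

\subsection{Preparations}

For any approximation, $F$ preserves compact objects because $\Phi$ preserves colimits. So does $\Phi$, by \ref{L:directed} and the formula $\shom(E,\Phi M)=\shom(FE,M)$. The operation $f\mapsto Ff\Phi$ preserves functors of rank one, so \ref{L:directed} also shows that $K$ is compact. The basic example is
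$$\Phi_0=\shom(G,-):\ms C\to\D(Z),$$
for which $K=T$. All our approximations will be built from this one by the following lemma.

\begin{lem}\label{L:glue}
Let $\Phi_i:\ms C\to\ms A_i$, $i=1,2$, be approximations, let $\ms A$ be the gluing along a functor $g:\ms A_1\to\ms A_2$ which preserves compact objects, and let $\phi:g\Phi_1\to\Phi_2$ be a natural transformation. Then $\Phi=(\Phi_1,\Phi_2,\phi)$ is an approximation, and $Fi_1=F_1$, $Fi_2=F_2$. For $f\in\ms E$ we have
\begin{equation}\label{E:K}
\Hom(K,f)=\Hom(\Phi_1,\Phi_1f)\times_{\Hom(g\Phi_1,\Phi_2f)}\Hom(\Phi_2,\Phi_2f),
\end{equation}
the two maps being $t_1\mapsto\phi f\circ gt_1$ and $t_2\mapsto t_2\circ\phi$. Thus $K$ is a pushout of $K_1\leftarrow F_2g\Phi_1\to K_2$, and $c$ restricts to $c_i$ on $K_i$.
\end{lem}
\begin{proof}
The projections of $\ms A$ preserve limits and are jointly conservative. Hence $\Phi$ preserves limits, and it has a left adjoint. The formulas for $Fi_1$ and $Fi_2$ follow by taking left adjoints. By adjunction $\Hom(K,f)=\Hom(\Phi,\Phi f)$, and $c$ corresponds to $\id_\Phi$. Since $\Fun_Z(\ms C,\ms A)$ is itself a category of triples, \eqref{E:gluing} gives \eqref{E:K}.
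\end{proof}

\begin{lem}\label{L:product}
In \ref{L:glue}, take $g=\Phi_2F_1$ and $\phi=\Phi_2c_1$. Then the defect of $\Phi$ is $C_2C_1$.
\end{lem}
We call this approximation the \emph{product\/} of $\Phi_1$ and $\Phi_2$.
\begin{proof}
The complex $\Hom(C,f)$ is the fiber of the map $\Hom(\id,f)\to\Hom(\Phi,\Phi f)$ given by applying $\Phi$. Using \eqref{E:K} and the adjunction $\Hom(\Phi_1,\Phi_1f)=\Hom(K_1,f)$, this is the total fiber of the square
$$\begin{array}{ccc}
\Hom(\id,f)&\longrightarrow&\Hom(K_1,f)\\
\downarrow&&\downarrow\\
\Hom(\Phi_2,\Phi_2f)&\longrightarrow&\Hom(\Phi_2K_1,\Phi_2f)
\end{array}$$
which expresses that applying $\Phi_2$ commutes with composition with $c_1$. On horizontal fibers we get the map $\Hom(C_1,f)\to\Hom(\Phi_2C_1,\Phi_2f)$ given by applying $\Phi_2$. Its fiber is $\Hom(C_2C_1,f)$.
\end{proof}

Call a functor in $\ms E$ \emph{cellular\/} if it is obtained from $0$ by finitely many operations $P\mapsto\cone(T[j]\to P)$ with $j\in\mathbf Z$. The cellular functors form the triangulated subcategory generated by $T$, and every compact functor is a summand of one of them.

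\begin{lem}\label{L:lift}
For every cellular $P$ there are an approximation $\Phi:\ms C\to\ms A$ and a functor $\Theta:\ms A\to\ms C$ preserving compact objects such that $\Theta\Phi\cong P$.
\end{lem}
\begin{proof}
For $P=0$ take $\Phi_0$ and $\Theta=0$. Suppose that $P=\Theta\Phi$, and let $a:T[j]\to P$ be a map. By \eqref{E:yoneda} it corresponds to a map $\bar a:G[j]\to\Theta\Phi G$. Let $\Phi'$ be the product of $\Phi_0$ and $\Phi$. Its target consists of triples $(V,M,\phi:V\otimes\Phi G\to M)$ with $V\in\D(Z)$. Let $\Theta'$ send such a triple to the cone of
$$V\otimes G[j]\xrightarrow{\ \bar a\ }V\otimes\Theta\Phi G\xrightarrow{\ \Theta\phi\ }\Theta M.$$
This functor preserves compact objects. On the triple $\Phi'M'$, where $M'\in\ms C$, we have $V=\shom(G,M')$ and $\phi$ is $\Phi$ applied to evaluation. So the displayed map is the value of $a$ at $M'$, and $\Theta'\Phi'=\cone(a)$.
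\end{proof}

This construction gives no control of the defect, which typically gets worse with each cell. The next step repairs it without changing $P$.

\subsection{The mapping torus}

\begin{prop}\label{P:torus}
Let $\Phi:\ms C\to\ms A$ be an approximation with defect $C$, let $\Theta:\ms A\to\ms C$ preserve compact objects, and put $P=\Theta\Phi$. Let $\epsilon:P\to\id$ be a map with cone $Q$. Suppose that $C\in\ms E_m$ and $Q\in\ms E_n$, where $m\leq0$. Then there are an approximation $\Phi'$ and a functor $\Theta'$ preserving compact objects such that $\Theta'\Phi'=P$ and the defect $C'$ of $\Phi'$ lies in a triangle
$$B\to C'\to P[2],\qquad B\in\ms E_{m+n}.$$
\end{prop}
\begin{proof}
Apply \ref{L:glue} to two copies of $\Phi$, with
$$g=\id\oplus\,\Phi\Theta,\qquad \phi=(\id,\Phi\epsilon):\Phi\oplus\Phi P\to\Phi.$$
Let $\Phi'$ be the result, and let $\Theta'$ be the first projection followed by $\Theta$. Then $\Theta'\Phi'=P$.

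We compute $K'$. The natural map
$$\Hom(K,f)=\Hom(\Phi,\Phi f)\to\Hom(P,f),\qquad t\mapsto\epsilon f\circ\Theta t,$$
is represented by a map $w:P\to K$. Taking $f=\id$ and $t=\id_\Phi$ shows that $c\circ w=\epsilon$. On the summand $\Phi P$ of $g\Phi$, the two maps in \eqref{E:K} are
$$t\mapsto\Phi(\epsilon f\circ\Theta t)\qquad\text{and}\qquad t\mapsto t\circ\Phi\epsilon.$$
They are represented by $w\circ cP$ and by $K\epsilon$, which are maps $KP\to K$. On the summand $\Phi$ both maps are the identity. Cancelling this summand gives
$$K'=\cone(K\epsilon-w\circ cP:KP\to K),$$
and the counit $c':K'\to\id$ restricts to $c$ on $K$.

Let $\iota:J\to K$ be the fiber of $c$, so that $C=J[1]$. The restriction of $w\circ cP$ to $JP$ is zero, and that of $K\epsilon$ is $\iota\circ J\epsilon$. Put $L=\cone(\iota\circ J\epsilon:JP\to K)$. The octahedral axiom, applied to $JP\to KP\to K$ and to $JP\to J\to K$, gives triangles
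$$P\to L\to K'\qquad\text{and}\qquad JQ\to L\xrightarrow{\ q_0\ }\id.$$
Let $q$ be the composite $L\to K'\to\id$. We need not compare $q$ with $q_0$; it is enough that both restrict to $c$ on $K$. Indeed, if $\bar w:P\to L$ is induced by $w$, then $q\circ\bar w=q_0\circ\bar w=\epsilon$. Since $\cone(q_0)=JQ[1]=CQ$, we obtain triangles
$$\cone(\bar w)\to Q\to CQ\qquad\text{and}\qquad\cone(\bar w)\to Q\to\cone(q).$$
By \eqref{E:mult} and $m\leq0$, both $Q$ and $CQ$ lie in $\ms E_{m+n}$. The first triangle shows that $\cone(\bar w)[1]\in\ms E_{m+n}$, and then the second shows that $B:=\cone(q)\in\ms E_{m+n}$. Finally, the factorization $L\to K'\to\id$ of $q$ gives a triangle $P[1]\to B\to C'$, as required.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of \ref{T:approximation}]
Since $\id$ is approximable, it lies in $\ms E_{-s}$ for some $s\geq0$. Choose $k\geq1$ and then $n\geq1$ so that
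$$2k-s\geq N,\qquad n-ks\geq N.$$
Choose a compact $P$ and a map $\epsilon:P\to\id$ with cone $Q\in\ms E_n$. Replacing $P$ by $P\oplus P[2j+1]$ for $j\gg0$, we may assume by \ref{L:odd} that $P$ is cellular. As $Q[-1]\in\ms E_0$, we have $P\in\ms E_{-s}$.

By \ref{L:lift}, we can write $P=\Theta\Phi$. The functor $K$ is compact, so the defect of $\Phi$ lies in $\ms E_m$ for some $m\leq-s$. We have no bound on $m$, but we do not need one. An application of \ref{P:torus} yields a new factorization of the same $P$, with defect in $\ms E_{\min(m+n,-s)}$. After finitely many applications the defect lies in $\ms E_{-s}$.

Apply \ref{P:torus} once more. The resulting defect $C$ lies in $\ms E_{-s}$ and has a map to $P[2]$ with fiber in $\ms E_{n-s}$. The fiber of $\epsilon[2]$ is $Q[1]$, so composition gives a triangle
$$B'\to C\to\id[2],\qquad B'\in\ms E_{n-s}.$$
For $i\geq1$ this yields triangles
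$$B'C^{i-1}\to C^i\to C^{i-1}[2],$$
in which $B'C^{i-1}\in\ms E_{n-is}$ by \eqref{E:mult}. Starting from $C^0=\id\in\ms E_{-s}$, induction shows that
$$C^i\in\ms E_{\min(n-is,\,2i-s)}.$$
In particular $C^k\in\ms E_N$. By \ref{L:product}, this is the defect of the product of $k$ copies of our approximation. This proves (1).

For (2), call a functor \emph{null\/} if it sends compact objects to compact objects of class zero in the Grothendieck group. The left adjoint $-\otimes G$ of $\Phi_0$ is null, because $G=G_0\oplus G_0[1]$. The formulas $Fi_1=F_1$ and $Fi_2=F_2$, with the triangle in \ref{Con:gluing}, show that every left adjoint $F$ constructed above is null. The constructions in \ref{L:lift} and \ref{P:torus} show that every $\Theta$ is null. Hence each gluing which we performed is either along a null functor $\Phi_2F_1$, or is a gluing of a category to itself along the sum of $\id$ and a null functor $\Phi\Theta$.

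By induction, it suffices to show that if $\ms A_1,\ms A_2$ are restrictions of directed $\bar Z$-linear categories $\bar{\ms A}_1,\bar{\ms A}_2$, then a null functor $g:\ms A_1\to\ms A_2$ extends to a functor which preserves compact objects. By \ref{L:directed}, $g=g\circ\id$ is an iterated extension of functors $\shom(E,-)\otimes gE'$ with $E,E'$ compact. It is therefore compact and has class zero. Now
$$\Fun_Z(\ms A_1,\ms A_2)=\Fun_{\bar Z}(\bar{\ms A}_1,\bar{\ms A}_2)\otimes_{\D(\bar Z)}\D(Z),$$
and the kernel of $\D(\bar Z)\to\D(Z)$ is generated by perfect complexes. The localization theorem thus extends $g$ to a compact functor. As $\bar{\ms A}_1$ is proper, a compact functor preserves compact objects.
\end{proof}

\section{Universality}\label{S:universality}

\subsection{Openness properties}

Over a field, the following is a theorem of Orlov \cite[Theorem 5.8]{orlov}. We give a variant of his construction which works over $S$.

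\begin{lem}\label{L:orlov}
A directed $S$-linear category $\ms A$ admits a fully faithful functor to $\D(X)$ preserving compact objects, for some tower of projective bundles $X\to S$.
\end{lem}
\begin{proof}
We use induction on the length of the exceptional collection. The category $\ms A$ is the gluing of $\D(S)$ and a shorter directed category $\ms A'$ along $V\mapsto V\otimes M$, for a compact $M\in\ms A'$. We may assume that $\ms A'\subset\D(X')$ for a tower $X'$. Represent $M$ by a complex of vector bundles in degrees $[a,a']$.

Suppose that $a<a'$, and let $p:X'\times\PP^1\to X'$ be the projection. The surjection $\ms O(-1)^2\to\ms O$ gives a map $(M^{a'}\boxtimes\ms O(-1)^2)[-a']\to p^*M$. Its cone is represented by vector bundles in degrees $[a,a'-1]$, and it pushes forward to $M$ because $p_*\ms O(-1)=0$. Repeating this, we find a vector bundle $\ms V$ on some $X'\times(\PP^1)^r$ whose pushforward to $X'$ is $M[a]$. Using one more factor and adding $\ms O(-1)^2$, we may assume that $\ms V$ has rank at least $2$.

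Let $X$ be the projective bundle on which $\ms O(1)$ pushes forward to $\ms V$, let $\rho:X\to X'$ be the projection, and put $E=\ms O(1)[-a]$. Then $\rho^*$ is fully faithful, $\Hom(E,E)=R$, and for $M'\in\ms A'$ we have
$$\Hom(E,\rho^*M')=0,\qquad\Hom(\rho^*M',E)=\Hom(M',M).$$
So $E$ and $\rho^*\ms A'$ generate a copy of $\ms A$.
\end{proof}

Let $\ms U$ be a moduli stack in an $S$-linear category $\ms C$. Let $A'$ be a derived $R$-algebra with cohomology in degrees $-1$ and $0$. A \emph{test object\/} over $A'$ is an object $M\otimes_AA'$, where $A\to A'$ is a map from an ordinary $R$-algebra and $M\in\ms U(A)$. We say that a functor is \emph{fully faithful on test objects\/} if its base changes induce equivalences on the mapping spaces between any two test objects over the same $A'$. This is a condition on $\ext^i$ for $i\leq0$ only.

\begin{prop}\label{P:open}
Let $X\to S$ be smooth and projective. Let $\Psi:\ms C\to\D(X)$ be a functor which carries $\ms M_{\ms C}$ to $\ms M_{\D(X)}$ and is fully faithful on test objects. Then $\Psi$ induces an open immersion $\ms U\to\ms D(X/S)$.
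\end{prop}
\begin{proof}
The points of $\ms M_{\D(X)}(A)$ are the perfect complexes on $X_A$. Taking $A'$ ordinary, we see that $\Psi$ sends objects of $\ms U$ to universally gluable complexes and that $\ms U\to\ms D(X/S)$ is a monomorphism. Both stacks are algebraic and locally of finite presentation over $S$, the second by \cite[4.2.1]{lieblich}. An \'etale monomorphism is an open immersion, so it remains to verify the infinitesimal lifting property.

Let $A\to A_0$ be a square-zero extension with kernel $I$. Suppose that $E\in\ms D(X/S)(A)$ reduces to $\Psi M_0$ with $M_0\in\ms U(A_0)$. We must show that $E$ comes from $\ms U(A)$. Put $A'=A_0\oplus I[1]$. There are two sections $d,d_0:A_0\to A'$ of the projection such that $A=A_0\times_{A'}A_0$ \cite[\S 7.4.1]{ha}. Perfect complexes can be patched over such a square \cite[\S 16.2]{sag}:
$$\Perf(A)=\Perf(A_0)\times_{\Perf(A')}\Perf(A_0).$$
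The spaces $\ms M_{\ms C}$ and $\ms M_{\D(X)}$ are spaces of functors to $\Perf$, so the same formula holds for them. Thus $E$ is obtained from two copies of $\Psi M_0$ by an isomorphism $\Psi(d^*M_0)\cong\Psi(d_0^*M_0)$. As $d^*M_0$ and $d_0^*M_0$ are test objects, this comes from an isomorphism $d^*M_0\cong d_0^*M_0$. Patching gives $M\in\ms M_{\ms C}(A)$ with $\Psi M\cong E$ and $M\otimes_AA_0\cong M_0$. By \ref{D:moduli}(2), $M$ lies in $\ms U(A)$.
\end{proof}

\begin{lem}\label{L:estimate}
Let $\ms C$ be a proper $Z$-linear category and let $\Phi$ be an approximation with defect $C\in\ms E_N$. Let $M,M'\in\ms C_{A'}$, and suppose that $\Hom(TM,M')\in\D^{\geq-e}$. Then the fiber of
$$\Hom(M,M')\to\Hom(\Phi M,\Phi M')$$
lies in $\D^{\geq N-e}$. In particular, the map on mapping spaces is an equivalence if $N\geq e+2$.
\end{lem}
\begin{proof}
The adjunction between $F$ and $\Phi$ persists after base change to $A'$, so the fiber is $\Hom(CM,M')$. The functors $f\in\ms E$ with $\Hom(fM,M')\in\D^{\geq N-e}$ are closed under colimits and extensions, and they include $T[N+b]$.
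\end{proof}

\subsection{Proof of universality}

\begin{thm}\label{T:main}
Let $\ms U$ be a moduli stack in a proper almost smooth $S$-linear category $\ms C$. There are a tower of projective bundles $X\to S$ and a functor $\ms C\to\D(X)$ which induces an open immersion $\ms U\to\ms D(X/S)$.
\end{thm}
\begin{proof}
Since $\ms U$ is quasi-compact, there is an integer $a$ such that the perfect module $\Hom(G,M)$ has Tor-amplitude in $[-a,a]$ for all objects $M$ of $\ms U$, and hence for all test objects. For test objects $M,M'$ over $A'$ we therefore have
\begin{equation}\label{E:bound}
\Hom(TM,M')=\Hom_{A'}(\Hom(G,M),\Hom(G,M'))\in\D^{\geq-2a-1}.
\end{equation}
By \ref{T:approximation}, there is an approximation $\Phi:\ms C\to\ms A$ with defect in $\ms E_{2a+3}$. By \ref{L:estimate}, it is fully faithful on test objects. It has a left adjoint, so it carries $\ms M_{\ms C}$ to $\ms M_{\ms A}$.

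Embed $\ms A$ in $\D(X)$ by \ref{L:orlov}. The embedding remains fully faithful after base change. It carries $\ms M_{\ms A}$ to $\ms M_{\D(X)}$, since by \ref{L:directed} the points of $\ms M_{\ms A}(A)$ are compact objects of $\ms A_A$. Now apply \ref{P:open} to the composite.
\end{proof}

\begin{proof}[Proof of the theorem of the introduction]
In cases (b) and (c), $\ms U$ is a moduli stack in a category $\ms C$ by \ref{Ex:bc}. This category is proper and almost smooth, by \ref{P:almost smooth} in case (b) and by definition in case (c). So \ref{T:main} applies.

In case (a), let $\ms U\to Y$ be the gerbe and let $\ms C$ be the category of \ref{L:gerbe}. Choose a compactification $Y\subset\bar Y$ over $S$ \cite{clo}. It has finite Tor-dimension because $S$ is regular. The gerbe need not extend to $\bar Y$, so we use \ref{T:approximation} twice.

First regard $\ms C$ as a smooth proper $Y$-linear category. The objects $M_y$ are flat sheaves, so test objects have cohomology sheaves in degrees $-1$ and $0$. The $Y$-linear functor $T$ is tensor product with the fixed perfect complex $G^\vee\otimes G$. Hence the complexes $\Hom(TM,M')$ are uniformly bounded below for test objects $M,M'$. By \ref{T:approximation} and \ref{L:estimate}, there is a $Y$-linear approximation $\Phi_1:\ms C\to\ms A_1$ which is fully faithful on test objects and such that $\ms A_1$ is the restriction of a directed $\bar Y$-linear category $\bar{\ms A}_1$. The pushforward $j_*:\ms A_1\to\bar{\ms A}_1$ is a fully faithful functor with a left adjoint, and it remains so after base change.

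By \ref{P:almost smooth}, $\bar{\ms A}_1$ is proper and almost smooth over $S$. Let $\bar G$ be a compact generator. For a test object $M$, the module
$$\Hom(\bar G,j_*\Phi_1M)=\Hom(F_1j^*\bar G,M)$$
is perfect, with Tor-amplitude bounded independently of $M$. So a bound of the form \eqref{E:bound} holds in $\bar{\ms A}_1$ for the images of test objects. As in the proof of \ref{T:main}, we find an $S$-linear approximation $\Phi_2$ of $\bar{\ms A}_1$ which is fully faithful on these images, and we embed its target in $\D(X)$. Then \ref{P:open} applies to the composite of $\Phi_2j_*\Phi_1$ with this embedding.

In all cases the immersion is induced by an $S$-linear functor, so it respects scalar automorphisms.
\end{proof}

\begin{remark}
Given $i_0$, one can also arrange that the immersion preserves $\ext^i$ between objects of $\ms U$ for all $i\leq i_0$. It suffices to increase $N$ in \ref{L:estimate}.
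\end{remark}

\subsection{Easy applications}

The simple complexes form an open substack of $\ms D(X/S)$, which is a $\G_m$-gerbe over an algebraic space $D^s(X/S)$ \cite[4.3.2, 4.3.3]{lieblich}. Write $\omega\in\H^2(D^s(X/S),\G_m)$ for its class, the obstruction to a universal complex.

\begin{cor}\label{C:fine}
Let $S$ be the spectrum of a regular Noetherian ring, let $Y$ be a separated algebraic space of finite type over $S$, and let $\alpha\in\H^2(Y,\G_m)$. There are a tower of projective bundles $X\to S$ and an open immersion $Y\to D^s(X/S)$ with $\omega|_Y=\alpha$. In particular, taking $\alpha=0$, the space $Y$ is a fine moduli space of simple complexes on a smooth projective $S$-scheme.
\end{cor}
\begin{proof}
Apply (a) to a gerbe of class $\alpha$. The automorphisms of the objects in its image are the scalars, so these objects are simple. An open substack of a $\G_m$-gerbe is the preimage of an open subspace of its base.
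\end{proof}

The stack of coherent sheaves on a projective scheme is covered by quotients of open subschemes of Quot schemes. Similarly, finite type moduli spaces of simple sheaves carry quasi-universal families in the sense of Mukai \cite{mukai}, that is, families which are \'etale-locally a non-zero direct sum of copies of a universal one. Both statements fail for complexes. In particular, complexes cannot be replaced by sheaves in \ref{C:fine}.

\begin{cor}\label{C:not quotient}
There is a simple complex $E$ on a smooth projective rational variety $X$ over $\mathbf C$ such that $\omega$ has infinite order on every Zariski neighborhood of $[E]$. No such neighborhood carries a quasi-universal family, and no open substack of $\ms D(X/\mathbf C)$ containing $E$ is the quotient of an algebraic space by $\operatorname{GL}_n$.
\end{cor}
\begin{proof}
We use the classical example of Mumford and Grothendieck (see \cite{brauer, ehkv}). Let $Y\subset\PP^3$ be the quartic $wf_3(x,y,z)+f_4(x,y,z)=0$ with $f_3$ and $f_4$ general. It is normal and rational, so $\Cl(Y)$ is finitely generated. Its only singular point $o$ is resolved by one blow-up, whose exceptional curve is the smooth cubic $f_3=0$. The group $\Cl(\ms O^h_{Y,o})$ surjects onto the Picard group of this cubic modulo the hyperplane class, so it has infinite rank.

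For an open $V\ni o$, comparison of the \'etale sheaves of Cartier and Weil divisors gives an injection
$$\Cl(\ms O^h_{Y,o})/\operatorname{im}\Cl(Y)\to\H^2(V,\G_m),$$
compatible with restriction. So there is a class $\alpha$ on $Y$ which has infinite order on every such $V$. Apply \ref{C:fine}, and let $E$ correspond to $o$.

If the gerbe over $V$ carries a vector bundle of weight $d\neq0$ and rank $r>0$, then its determinant shows that $dr\alpha|_V=0$. So there is no such bundle. But the sheaf of homomorphisms from the tautological complex to a quasi-universal family would be one. Also, a quotient by $\operatorname{GL}_n$ carries a vector bundle on which the stabilizers act faithfully, and the restriction of this bundle to the gerbe over a suitable $V$ would have a summand of non-zero weight.
\end{proof}

\end{document}
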